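\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{On the singular limits of the Kobayashi--Warren--Carter flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular limits of the gradient flow of the Kobayashi--Warren--Carter energy are described for monotone orientations on a circle, when the order parameter relaxes faster than the orientation.
Every limit is a total variation flow whose jumps carry a real multiplicity which does not increase in time.
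Conversely, every such flow with integer multiplicity is a limit, and all of them are limits when the relaxation is instantaneous.
Thus the limit is in general neither unique nor the gradient flow of the Gamma limit.
For a generic continuous initial datum the solutions do not converge.
With instantaneous relaxation, the same is true for a generic $C^r$ datum, for every $r$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is about the system proposed in \cite{KWC} for the evolution of grains in a polycrystal.
In one space dimension it reads
\begin{align}
	\tau v_t &= \eps v_{xx}+\frac{1-v}{\eps}-2v|u_x|, \label{EV}\\
	v^2u_t &= \Bigl(v^2\frac{u_x}{|u_x|}\Bigr)_x. \label{EU}
\end{align}
Here $u$ is the orientation of the lattice, $v$ is an order parameter, $\eps>0$ is the thickness of a grain boundary, and $\tau=\tau_\eps\ge0$.
The system is a gradient flow of
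\[
	E^\eps(u,v)=\int v^2|Du|+\frac\eps2\int v_x^2\id x+\frac1{2\eps}\int(1-v)^2\id x .
\]
The Gamma limit of $E^\eps$ was found in \cite{GOU,GOSU}.
After minimization in the order parameter it is
\[
	TV_{\mathrm{KWC}}(u)=\int_{\{j=0\}}|Du|+\sum_x\sigma\bigl(j(x)\bigr),\qquad \sigma(j)=\frac j{1+j},
\]
where $j(x)$ is the size of the jump of $u$ at $x$.

The singular limit of the flow is left open in \cite{GOSU}.
For $\tau=\tau_1/\eps$, a system with a fractional time derivative is derived in \cite{GKKOSU}, formally for step functions and rigorously for one stationary jump.
We treat the whole range of faster relaxation,
\begin{equation}\label{TAU}
	\eps\tau_\eps\to0\quad\text{as}\quad\eps\to0 .
\end{equation}
It contains the plain gradient flow, where $\tau$ is constant, and instantaneous relaxation, where $\tau=0$.
In this range $v$ has no memory, so one expects the $L^2$ gradient flow of $TV_{\mathrm{KWC}}$ in the limit.
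We shall see that this flow is only one of many limits.

We work on $\T=\mathbf R/\mathbf Z$ with non-decreasing orientations such that $u(x+1)=u(x)+p$, where $p>0$.
Such a function describes a bent crystal.
No smallness or regularity is assumed.
Our first main result (Theorem \ref{NEC}) says that every limit solves
\begin{equation}\label{LIM}
	u_t=z_x,\qquad z=\sigma'(j/k)\ \text{ on }\supp Du,\qquad 1\le k\le\infty,\qquad \partial_tk\le0 .
\end{equation}
We call $k$ the multiplicity.
The gradient flow of $TV_{\mathrm{KWC}}$ corresponds to $k=1$, and the total variation flow to $k=\infty$.
We do not assume convergence of the energies.
The second main result (Theorem \ref{SUF}) is the converse.
Every solution of \eqref{LIM} with values of $k$ in $\mathbf N\cup\{\infty\}$ is a limit, and every solution is a limit if $\tau=0$.
For $\tau=0$, therefore, \eqref{LIM} is an exact description of the set of singular limits.

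The multiplicity has the following heuristic meaning.
A jump of the limit may be a cluster of smaller jumps.
The order parameter is nearly constant on the cluster, and its value is $k/(k+j)$.
Here $k$ is the capacity of the cluster for the operator $1-\eps^2\partial_x^2$, normalized so that one point has capacity one.
The energy $e$ of the cluster satisfies
\[
	\frac1k=\frac1e-\frac1j,\qquad z=\Bigl(\frac ej\Bigr)^2 .
\]
The local energy inequality $e'\le zj'$ is then equivalent to $k'\le0$.

A continuous datum is a stationary solution of the total variation flow.
It also has uncountably many other limits, all coming from well-prepared data.
In these a grain boundary is born at a prescribed time and at an almost arbitrary place (Corollary \ref{NUC}).
This is not an effect of letting the datum depend on $\eps$.
For a generic fixed continuous datum, all solutions of \eqref{LIM} with integer multiplicity are cluster points of the single family $\{u^\eps\}$ (Corollary \ref{GEN}).
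The third main result (Theorem \ref{SMO}) shows that smoothness does not restore convergence.
Let $\tau=0$ and $r\ge1$.
For a generic $C^r$ datum with positive slope, one subsequence converges to the total variation flow, while another one creates a grain boundary.

Functions of one variable also solve the system on $\T^N$, so these examples exist in every dimension.
We do not classify limits which are non-monotone or genuinely multi-dimensional.
We also leave open whether, for a fixed $\tau>0$, all non-integer multiplicities occur and Theorem \ref{SMO} holds.

Existence of solutions for variants of \eqref{EV}--\eqref{EU} with a non-degenerate mobility is studied in \cite{MSW1,MSW2}; see \cite{MS} for uniqueness questions.
The monotone case is simple, and we include a proof.
Minimizers of $TV_{\mathrm{KWC}}$ with a monotone fidelity datum are studied in \cite{GKKS}.
The computations in \cite{GKOS} show that the state selected by the flow depends on the preparation of the data.
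Critical points of a related one-dimensional cohesive energy are treated in \cite{BI}.

A general scheme for the convergence of gradient flows with well-prepared data is given in \cite{SS}; Corollary \ref{NUC} shows that its conclusion fails here.
This is in contrast with \cite{CG}, where a non-convex regularization of the Perona--Malik equation is shown to converge to the total variation flow.
Hidden multiplicities are familiar for the Allen--Cahn equation \cite{HT}, where they are integers.
For step functions, \eqref{LIM} is a backward discrete diffusion with vanishing particles.
Non-uniqueness for a model of this type is proved in \cite{HNV}.
The idea of solving such a model backward in time while inserting particles is taken from \cite{Ei,LP}.
In Section \ref{S5} we also use the classical Lyapunov--Perron method and a fixed point argument of Knaster--Kuratowski--Mazurkiewicz type.

This paper is organized as follows.
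Section \ref{S2} introduces the two notions of solution.
In Section \ref{S3} we identify the limits.
In Section \ref{S4} we construct solutions which converge to a given flow.
Section \ref{S5} is devoted to smooth initial data.

\section{Monotone solutions and flows with multiplicity}\label{S2}

\subsection{Monotone solutions}

We fix $p>0$ and $T>0$, and we let $0<\eps\le1$.
Unless otherwise stated, the positive constants $c$ and $C$ depend only on $p$ and $T$.
Let $\|\cdot\|$ be the norm of $L^2=L^2(0,1)$.
Let $\M$ be the set of non-decreasing functions on $\mathbf R$ with $u(x+1)=u(x)+p$, endowed with the $L^2$ metric.
Its bounded subsets are relatively compact.
For $u\in\M$, $Du$ is a measure of mass $p$ on $\T$, and
\begin{equation}\label{IBP}
	\int f\id(Du_1-Du_2)=-\int f_x(u_1-u_2)\id x\quad\text{for}\quad f\in H^1(\T).
\end{equation}
A \emph{curve in $\M$} is a function $u\in H^1(0,T;L^2)$ with values in $\M$.
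For such a curve we write
\[
	\mu_t=Du(t),\qquad S(t)=\supp\mu_t,\qquad j(x,t)=\mu_t(\{x\}).
\]
A \emph{gap} is a component of $\T\setminus S(t)$.

\begin{lemma}\label{GAP}
Let a curve $u$ in $\M$ be differentiable at $t\in(0,T)$.
If $f\in H^1(\T)$ is non-negative and vanishes on $S(t)$, then $\int f_xu_t\id x=0$.
In particular, $u_t$ is constant on each gap.
\end{lemma}
\begin{proof}
The function $s\mapsto\int f\id\mu_s$ has a minimum at $t$. Use \eqref{IBP}.
\end{proof}

We set $\|f\|_\eps^2=\eps\|f_x\|^2+\|f\|^2/\eps$, so that $\|f\|_\infty\le C\|f\|_\eps$.
The kernel $K_\eps(x)=\sum_{n\in\mathbf Z}e^{-|x+n|/\eps}$ satisfies $(1-\eps^2\partial_x^2)K_\eps=2\eps\delta_0$.
Let $V=V_\eps[u]$ be the minimizer of $E^\eps(u,\cdot)$.
Then $0<V<1$ and
\begin{equation}\label{EQV}
	1-V=K_\eps*(V\,Du),\qquad E^\eps(u,V)=\int V\id Du\le p .
\end{equation}

\begin{definition}
A \emph{solution} with datum $u_0\in\M$ consists of a curve $u$ in $\M$ and functions $v\in H^1(0,T;H^1(\T))$, $z\in L^2(0,T;H^1(\T))$ such that $u(0)=u_0$, $v(0)=V_\eps[u_0]$, and, for a.e.\ $t$, \eqref{EV} holds with $|u_x|=\mu_t$ and
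\[
	v^2u_t=z_x,\qquad |z|\le v^2,\qquad z=v^2\ \text{ on }S(t).
\]
\end{definition}

The last line is the usual meaning of \eqref{EU}.
For a smooth cut-off function $0\le\chi\le1$ we define the local energy
\[
	E_\chi=\int\chi v^2\id\mu_t+\int\chi\Bigl(\frac\eps2v_x^2+\frac{(1-v)^2}{2\eps}\Bigr)\id x .
\]

\begin{proposition}\label{WP}
For $\tau\ge0$ and $u_0\in\M$ there is a unique solution $u=u^\eps[u_0]$.
\begin{enumerate}
\item[(i)] We have $c\le v\le1$, $\min v^2\le z\le1$, $\|1-v\|_\eps^2\le2p$ and
\[
	\int_0^T\bigl(\|u_t\|^2+\|z_x\|^2+\tau\|v_t\|^2+\eps\|v_t\|_\eps^2\bigr)\id t\le C .
\]
\item[(ii)] The function $E_\chi$ is absolutely continuous, and
\[
	E_\chi'=-\int\chi(v^2u_t^2+\tau v_t^2)\id x-\int\chi_x(zu_t+\eps v_xv_t)\id x .
\]
\item[(iii)] Two solutions satisfy $\|u_1(t)-u_2(t)\|\le C(1+\sqrt\tau)e^{Ct/\eps}\|u_1(0)-u_2(0)\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
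We take a time step $\delta$ and put $(u^n,v^n)=(u_0,V_\eps[u_0])$ for $n\le0$.
For $n\ge1$, let $u^n\in\M$ and then $v^n$ minimize
\[
	E^\eps(u,v^{n-1})+\frac1{2\delta}\|v^{n-1}(u-u^{n-1})\|^2
	\quad\text{and}\quad
	E^\eps(u^n,v)+\frac\tau{2\delta}\|v-v^{n-1}\|^2 .
\]
The energy decreases, and $0<v^n\le1$ by the maximum principle.
Put $\psi^n=-\log v^n$ and $a=\eps\tau/\delta$.
We divide the equation for $v^n$ by $v^n$ and use $e^s-1\ge s$ to get
\[
	a(\psi^n-\psi^{n-1})+(1-\eps^2\partial_x^2)\psi^n\le2\eps Du^n\quad\text{for all }n\in\mathbf Z .
\]
Hence $\psi^n\le\sum_{l\ge0}G_l*Du^{n-l}$ with $G_l=2\eps a^l(a+1-\eps^2\partial_x^2)^{-l-1}\delta_0$.
These kernels are non-negative and positive definite, and their sum is $K_\eps$.
Thus $\psi^n\le pK_\eps(0)\le3p$.

By the minimality of $u^n$, there is $z^n\le(v^{n-1})^2$ with equality on $\supp Du^n$ and with $z^n_x=(v^{n-1})^2(u^n-u^{n-1})/\delta$.
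The energy inequality gives the discrete form of the first three integral bounds in (i).
For the fourth one we note that
\begin{equation}\label{PRO}
	\|(vf)_x\|\le C\eps^{-1/2}\|f\|_\eps\quad\text{if}\quad 0\le v\le1,\ \|1-v\|_\eps^2\le2p .
\end{equation}
The quotient $w^n=(v^n-v^{n-1})/\delta$ satisfies $w^0=0$ and
\[
	\tau\frac{w^n-w^{n-1}}\delta-\eps w^n_{xx}+\frac{w^n}\eps+2w^nDu^n=-2v^{n-1}\frac{Du^n-Du^{n-1}}\delta .
\]
Testing with $w^n$ and using \eqref{IBP} and \eqref{PRO}, we obtain $\sum_n\delta\|w^n\|_\eps^2\le C/\eps$.

As $\delta\to0$, along a subsequence, $u$ converges in $C([0,T];L^2)$, $v$ converges uniformly, and $v,z$ converge weakly in $L^2(0,T;H^1)$.
The identity $\int(v^2-z)\id\mu_t=0$ survives by \eqref{IBP}.
By Lemma \ref{GAP}, $z$ is monotone on each gap, so $z\ge\min v^2$.
We thus have a solution satisfying (i).

To get (ii), we differentiate $E_\chi$ by \eqref{IBP}, test \eqref{EV} with $\chi v_t$, and apply Lemma \ref{GAP} to $f=\chi(v^2-z)$.

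Let $w=u_1-u_2$ and $\varphi=v_1-v_2$ for two solutions.
The conditions on $z_1,z_2$ give $\int(z_1-z_2)\id Dw\ge\int(v_1^2-v_2^2)\id Dw$.
Hence $d=\|v_1w\|^2+\tau\|\varphi\|^2$ satisfies
\[
	\frac{d'}2+\|\varphi\|_\eps^2\le\int\bigl\{v_1v_{1t}w^2-(v_1^2-v_2^2)u_{2t}w+(v_1^2-v_2^2)_xw+2(v_2\varphi)_xw\bigr\}\id x .
\]
Taking the constructed solution as the first one, we get uniqueness from Gronwall's inequality.
Then (i) holds for both solutions, and \eqref{PRO} gives $d'\le C(1/\eps+\eps\|v_{1t}\|_\eps^2+\|u_{2t}\|^2)d$.
Testing the equation for $\varphi(0)$ gives $\|\varphi(0)\|_\eps\le C\eps^{-1/2}\|w(0)\|$, and (iii) follows.
\end{proof}

\begin{remark}
We may treat $\tau v_t$ as a source term in the last argument.
This shows that the solutions with parameters $\tau$ and $0$ and with the same datum differ by at most $C\sqrt\tau e^{CT/\eps}$.
Hence all results stated for $\tau=0$ also hold for $0\le\tau_\eps\le e^{-1/\eps^2}$.
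\end{remark}

\subsection{Flows with multiplicity}

\begin{definition}
A curve $u$ in $\M$ is a \emph{flow with multiplicity} $k:\T\times[0,T]\to[1,\infty]$ if $k$ is non-increasing in $t$ and there is $z\in L^2(0,T;H^1(\T))$ such that, for a.e.\ $t$,
\[
	u_t=z_x,\qquad z(x,t)=\sigma'\Bigl(\frac{j(x,t)}{k(x,t)}\Bigr)\quad\text{for all }x\in S(t).
\]
The multiplicity is \emph{integral} if its values lie in $\mathbf N\cup\{\infty\}$.
\end{definition}

Recall that $\sigma'(j)=(1+j)^{-2}$.
By Lemma \ref{GAP}, $z$ is affine on each gap.
Hence $\zeta=1-z$ is non-negative, and $\zeta\le2j$ on $S(t)$.

\section{Identification of the limits}\label{S3}

\subsection{Statement}

\begin{theorem}\label{NEC}
Assume \eqref{TAU}.
Let $\eps_n\to0$, and let $\{u_0^n\}\subset\M$ be bounded.
Then a subsequence of $u^{\eps_n}[u_0^n]$ converges in $C([0,T];L^2)$ to a flow with multiplicity.
If $u_0\in\M$ is a step function with finitely many jumps on $\T$, then $u^\eps[u_0]$ converges to the unique flow with multiplicity $1$ starting from $u_0$.
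\end{theorem}

\subsection{Persistence of gaps}

We first show that the support cannot grow in the limit.

\begin{lemma}\label{PIN}
Let $u$ be a curve in $\M$ with $u_t=-\zeta_x$, where $0\le\zeta\in L^2(0,T;H^1(\T))$.
Assume that $\zeta\le2j$ on $S(t)$ for a.e.\ $t$.
Then $S(t)\subset S(s)$ for $s<t$.
\end{lemma}

\begin{proof}
We discard a null set of times, so that the hypotheses hold and $\zeta(\cdot,t)$ is affine on each gap.

\smallskip\noindent\textit{Step 1.}
We prove that an interval free of $S(t)$ shrinks with speed at most $4$.
Set
\[
	Q(a,b,t)=\int_{(a,b)}(x-a)(b-x)\id\mu_t=\int_a^b(2x-a-b)u\id x .
\]
Then $Q_t=2\int_a^b(\zeta-\lambda)\id x$, where $\lambda\ge0$ is the chord of $\zeta$ over $[a,b]$.
If the maximum of $\zeta-\lambda$ is positive, it is attained in $S(t)\cap(a,b)$.
Hence $Q_t\le4(b-a)\mu_t((a,b))$.
Moving both ends inward at unit speed changes $Q$ at the rate $-(b-a)\mu_t((a,b))$.
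Thus $Q(a+4(t-s),b-4(t-s),t)$ is non-increasing in $t$.

\smallskip\noindent\textit{Step 2.}
Let $\mu_s$ vanish on an open interval $I$ with length $L$ and midpoint $x_1$.
For $s\le t\le s+L/16$, let $(a(t),b(t))$ be the largest subinterval containing $x_1$ on which $\mu_{t'}$ vanishes for all $t'\in[s,t]$.
By Step 1 it contains the middle half of $I$, and $a,b$ are Lipschitz.
By symmetry and iteration, it suffices to prove $a'=0$ a.e.

Let $y_*(t)\le a(t)$ be the left end of the gap containing $x_1$.
Let $\lambda$ now be the affine function which equals $\zeta$ on this gap.
For $y\in I$ with $y<x_1$, put $M(y,t)=\int_{(y,x_1)}(x-y)\id\mu_t$.
We cut off $x-y$ inside the gap and use \eqref{IBP}.
This gives $M_t=0$ if $y\ge y_*$, and $M_t=\lambda(y)-\zeta(y)$ if $y<y_*$.
In the latter case $y_*-y\le L/4$, while $\lambda\ge0$ on a gap of length at least $L/2$.
Therefore
\begin{equation}\label{TRA}
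	M_t\le\tfrac32\zeta(y_*,t)\le3\mu_t((y,x_1)).
\end{equation}
The right derivative of $M$ in $y$ is $-\mu_t((y,x_1))$.

Let $B=\{t\mid\zeta(a(t),t)>0\}$.
Let $t_0$ be a point of differentiability of $u$ and a Lebesgue point of $1_B$ and of $t\mapsto\zeta(\cdot,t)\in C(\T)$.
For small $\delta>0$ we set $y=a(t_0)+\delta^{3/2}$ and
\[
	B_\delta=\{t\in(t_0,t_0+\delta)\mid y_*(t)>y,\ \zeta(y_*(t),t)>0\}.
\]
We claim that $|B_\delta|=o(\delta)$.
Since $\zeta$ is affine and non-negative on the gap, $B_\delta\subset B$.
This proves the claim if $t_0\notin B$.
Let $t_0\in B$ and $t\in B_\delta$.
As $u(t_0)$ is constant on $(a(t_0),b(t_0))$, we have
\[
	\tfrac14j(y_*,t)^2\delta^{3/2}\le\|u(t)-u(t_0)\|^2=O(\delta^2).
\]
Hence $\zeta(y_*(t),t)=O(\delta^{1/4})$, whereas $\zeta(y_*(t),t_0)\ge\zeta(a(t_0),t_0)/2>0$.
So $\|\zeta(\cdot,t)-\zeta(\cdot,t_0)\|_\infty$ is bounded from below on $B_\delta$, and the claim follows.

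By \eqref{TRA}, $M(y+3|B_\delta\cap(t_0,t)|,t)$ is non-increasing in $t$.
It vanishes at $t_0$.
Thus $a(t_0+\delta)\le a(t_0)+\delta^{3/2}+3|B_\delta|$, and $a'(t_0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{NEC}}

\begin{proof}
We write $\eps$ for $\eps_n$ and divide the proof into four steps.

\smallskip\noindent\textit{Step 1.}
By Proposition \ref{WP} we may assume that $u^\eps\to u$ in $C([0,T];L^2)$, that $z^\eps\rightharpoonup z$ in $L^2(0,T;H^1)$, and that $\|z^\eps_x\|\rightharpoonup g$ in $L^2(0,T)$.
We may also assume that the measures $(\int_0^T|u_t^\eps|^2\id t)\id x$ converge weakly to a finite measure $\mathcal D$.
Since $v^\eps\to1$ in $L^\infty(0,T;L^2)$, we have $u_t=z_x$ and $z\le1$.

For a cut-off function $\chi$, the mass $M_\chi=\int\chi\id\mu^\eps_t$ converges to $\int\chi\id\mu_t$ uniformly in $t$.
We test \eqref{EV} with $\chi(1-v^\eps)/2$ and recall that $v^\eps=\sqrt{z^\eps}$ on $\supp\mu_t^\eps$.
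This gives
\begin{equation}\label{EID}
	E_\chi=\int\chi\sqrt{z^\eps}\id\mu^\eps_t+\rho,\qquad
	|\rho|\le C\sqrt{\eps\tau}\,\sqrt\tau\|v^\eps_t\|+C_\chi\eps .
\end{equation}
By \eqref{TAU}, $\rho\to0$ in $L^2(0,T)$.

Let $\chi=1$ near a compact interval $I$, and let $\xi=\min_Iv^\eps$.
On each side of $I$, within the interval where $\chi=1$, there is a point with $(1-v^\eps)^2\le C_{\chi,I}\,\eps$.
The second integrand in $E_\chi$ is at least $\chi|(1-v^\eps)v^\eps_x|$.
Hence, uniformly in $t$,
\begin{equation}\label{ELO}
	E_\chi\ge\xi^2\mu^\eps_t(I)+(1-\xi)^2-o(1)\ge\sigma(\mu_t^\eps(I))-o(1).
\end{equation}

\smallskip\noindent\textit{Step 2.}
Let $x$ and $\supp\chi$ lie in an interval of length $r$.
By \eqref{EID} and \eqref{ELO},
\[
	\bigl(z^\eps(x,t)+\sqrt r\|z_x^\eps\|\bigr)M_\chi^2\ge\bigl(\sigma(\mu_t^\eps(I))-o(1)-|\rho|\bigr)_+^2 .
\]
We pass to the limit for a countable dense family of $x$, $I$ and $\chi$.
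For a.e.\ $t$ we get
\[
	\bigl(z(x,t)+\sqrt r\,g(t)\bigr)\Bigl(\int\chi\id\mu_t\Bigr)^2\ge\sigma\bigl(\mu_t(\operatorname{int}I)\bigr)^2 .
\]
We shrink these sets to a point of $S(t)$ in such a way that the ratio of $\int\chi\id\mu_t$ to $\mu_t(\operatorname{int}I)$ tends to one.
Since $(\sigma(m)/m)^2=\sigma'(m)$, we obtain
\begin{equation}\label{FLU}
	\sigma'(j)\le z\le1\quad\text{on }S(t).
\end{equation}
Thus Lemma \ref{PIN} applies, and $S(t)$ is non-increasing.
If $x$ is an accumulation point of $S(t)$, then $j$ tends to zero along any sequence of other points converging to $x$.
So $z(x,t)=1$ by continuity.

\smallskip\noindent\textit{Step 3.}
Let $x_0$ be an isolated point of $S(t_1)$, where $t_1<T$.
By Lemma \ref{PIN}, $j(t)=j(x_0,t)$ is continuous for $t\ge t_1$.
Let $j>0$ on $[t_1,t_2]$.
We prove that
\begin{equation}\label{THE}
	z(x_0,t)=\sigma'\bigl(\theta(t)j(t)\bigr)\quad\text{a.e.\ in }(t_1,t_2)\text{ for a non-decreasing function }\theta .
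\end{equation}
For small $r$, let $\chi=1$ on $\{|x-x_0|\le r/2\}$, $\chi=0$ on $\{|x-x_0|\ge r\}$, and $|\chi_x|\le C/r$.
Put $A_r=\{r/2\le|x-x_0|\le r\}$.
In this step the constants may depend on $\min j$, but not on $r$.
On $[t_1,t_2]$, $M_\chi\to j$ uniformly, and $c\le E_\chi\le p$ for small $\eps$ by \eqref{ELO}.
We set
\[
	\theta^{\eps,r}=\frac1{E_\chi}-\frac1{M_\chi},\quad\text{so that}\quad
	Z:=\Bigl(\frac{E_\chi}{M_\chi}\Bigr)^2=\sigma'(\theta^{\eps,r}M_\chi).
\]
By \eqref{EID},
\begin{equation}\label{ZZ}
	|z^\eps(x,t)-Z(t)|\le C\bigl(\sqrt r\|z^\eps_x\|+|\rho|\bigr)\quad\text{for }|x-x_0|\le r .
\end{equation}
Since $M_\chi'=-\int\chi_xu^\eps_t\id x$, Proposition \ref{WP} (ii) yields
\[
	E_\chi^2\,(\theta^{\eps,r})'=ZM_\chi'-E_\chi'\ge\int\chi_x(z^\eps-Z)u^\eps_t\id x+\eps\int\chi_xv_x^\eps v_t^\eps\id x .
\]
The last term is bounded by $C\eps\|v_t^\eps\|_\eps/r$, which tends to zero in $L^1(0,T)$.
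By \eqref{ZZ}, the other term is bounded by $C(\|z_x^\eps\|+|\rho|/\sqrt r)\|u_t^\eps\|_{L^2(A_r)}$.
Consequently
\[
	\limsup_{\eps\to0}\int_{t_1}^{t_2}\bigl((\theta^{\eps,r})'\bigr)_-\id t\le C\,\mathcal D(A_r)^{1/2}.
\]
The right-hand side tends to zero with $r$, because $x_0\notin A_r$ and $\mathcal D$ is finite.
We apply Helly's theorem, first as $\eps\to0$ and then as $r\to0$.
The pointwise limit $\theta$ is non-decreasing, and \eqref{ZZ} gives \eqref{THE}.
By \eqref{FLU}, $0\le\theta\le1$ a.e.

\smallskip\noindent\textit{Step 4.}
For each $x$, the times at which $x$ is an isolated point of $S(t)$ form an interval.
Before it $x$ is an accumulation point of $S(t)$, and after it $x\notin S(t)$.
If this interval contains a time less than $T$, then $x$ is an atom at a rational time; so there are only countably many such $x$.
For these points we set $k=\infty$ before the interval, $k=1/\theta$ in its interior, and $k=1$ afterwards.
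For all other points we set $k=\infty$.
By Steps 2 and 3, $u$ is a flow with multiplicity $k$.

Finally, let the datum be a fixed step function, and let $x_0$ be one of its jump points.
By \eqref{EQV}, $v^\eps(x_0,0)\to1/(1+j(0))$, so $E_\chi(0)\to\sigma(j(0))$ and $\theta^{\eps,r}(0)\to1$.
Step 3 with $t_1=0$ gives $\theta=1$.
Thus $u$ has multiplicity $1$.
By Lemma \ref{PIN}, such a flow is a step function whose heights solve a smooth ordinary differential equation until a jump vanishes, and a jump which has vanished does not return.
Hence it is unique, and the whole family converges.
\end{proof}

\section{Construction of approximating solutions}\label{S4}

\begin{theorem}\label{SUF}
Let $u$ be a flow with multiplicity $k$.
Assume either
\begin{enumerate}
\item[(i)] that \eqref{TAU} holds and $k$ is integral, or
\item[(ii)] that $\tau=0$.
\end{enumerate}
Then there are $u_0^\eps\in\M$ such that $u^\eps[u_0^\eps]\to u$ in $C([0,T];L^2)$ as $\eps\to0$.
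\end{theorem}

\subsection{Backward solutions}

In this subsection $\tau=0$.
We also allow $\eps=0$.
In that case a solution means a step flow with multiplicity $1$, and we put $v=1/(1+j)$.

Take finitely many sites $y_l\in\T$ in cyclic order.
Let $u$ equal $h_l$ on $(y_l,y_{l+1})$, with jumps $j_l=h_l-h_{l-1}\ge0$.
For $\eps>0$ let $v=V_\eps[u]$, which depends smoothly on the jumps.
We consider
\begin{equation}\label{ODE}
	h_l'=\frac{v(y_{l+1})^2-v(y_l)^2}{\int_{y_l}^{y_{l+1}}v^2\id x}.
\end{equation}

\begin{lemma}\label{BAC}
A solution of \eqref{ODE} with $j_l\ge0$ is a solution, and $z=v^2$ at all sites.
If $j_l=0$, then $j_l'\le0$, with strict inequality when $\eps>0$.
Consequently, let $Y(t)$ be a non-increasing family of non-empty finite sets, and let $u^T\in\M$ satisfy $\supp Du^T\subset Y(T)$.
Then there is a solution with
\[
	u(T)=u^T,\qquad S(t)\subset Y(t),\qquad z=v^2\ \text{ on }Y(t)\text{ for a.e.\ }t .
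\]
\end{lemma}

\begin{proof}
Define $z$ by $z_x=v^2u_t$ and $z(y_l)=v(y_l)^2$; this is consistent by \eqref{ODE}.
The first two assertions are clear for $\eps=0$.
Let $\eps>0$.
Outside $\supp Du$ we have $\eps^2v_{xx}=v-1<0$, so $(\log v)_x$ is strictly decreasing there.
On $(y_l,y_{l+1})$,
\[
	(v^2-z)_x=v^2\bigl(2(\log v)_x-h_l'\bigr)
\]
is first positive and then negative.
Hence $0<z\le v^2$.
Moreover, $h_l'$ is a weighted mean of $2(\log v)_x$ over $(y_l,y_{l+1})$.
If $j_l=0$, this function decreases on all of $(y_{l-1},y_{l+1})$, so $h_l'<h_{l-1}'$.

It follows that the set $\{j_l\ge0\text{ for all }l\}$ is invariant backward in time.
We solve \eqref{ODE} backward from $u^T$ with the sites $Y(t)$, giving jump zero to each new site.
\end{proof}

\subsection{Proof of Theorem \ref{SUF}}

\begin{proof}
By Lemma \ref{PIN}, $S(t)$ is non-increasing.
Let $\{x_i\}$ be a countable set which contains a dense subset of $S(q)$ for each rational $q$ and for $q=T$, with $x_1\in S(T)$.
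Since $\mu_t$ is weakly continuous, $\{x_i\}\cap S(t)$ is dense in $S(t)$ for every $t$.

Let $n\ge2$.
We replace each $x_i\in S(t)$ with $i\le n$ by a cluster
\[
	C_i(t)=\{x_i+ld\mid l=0,1,\ldots,N_i(t)\}.
\]
Put $k_n=\min(k(x_i,t),n)$.
In case (i) we take $\eps=0$, $N_i=k_n-1$ and a small $d$, and we let $\pi$ be the counting measure on $C_i(t)$.
In case (ii) we take $N_i=\lfloor n(k_n-1)\rfloor$, a small $\eps$, and $d$ with $\tanh(d/2\eps)=1/n$.
We then let $\pi$ be the measure on $C_i(t)$ such that
\[
	\int e^{-|y-y'|/\eps}\id\pi(y')=1\quad\text{for all}\quad y\in C_i(t).
\]
If $N_i\ge1$, its weights are $(1+1/n)/2$ at the two ends and $1/n$ at the other points.
In both cases the total mass $\kappa_i^n(t)$ of $\pi$ converges to $k(x_i,t)$ as $n\to\infty$.
Given $n$, we take $d$ or $\eps$ so small that the clusters are disjoint and have diameters less than $1/n$.

The union $Y(t)$ of the clusters is non-increasing in $t$.
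Choose $u^{T,n}\to u(T)$ with jumps only in $Y(T)$, and let $(u^n,v^n,z^n)$ be given by Lemma \ref{BAC}.
The norms of $u^n_t$ and $z^n_x$ in $L^2(0,T;L^2)$ are bounded.
For $\eps=0$ this holds because $\sum_l\sigma(j_l)$ decreases at the rate $\|u_t^n\|^2$.
Along a subsequence, $u^n\to\tilde u$ in $C([0,T];L^2)$ and $z^n\rightharpoonup\tilde z\le1$, with
\[
	\tilde u_t=\tilde z_x,\qquad\tilde u(T)=u(T),\qquad\supp D\tilde u(t)\subset S(t).
\]

Let $m_i^n(t)=\mu_t^n(C_i(t))$.
We integrate the first identity in \eqref{EQV} against $\pi$; for $\eps=0$ we use $1-v=vj$ instead.
This gives
\[
	\int(1-v^n)\id\pi=\int_{C_i(t)}v^n\id\mu^n_t+O(1/n).
\]
The error comes from the other clusters and from periodization, and it is $O(1/n)$ if $\eps$ is small in terms of $n$.
Thus a weighted mean of $v^n$ over $C_i(t)$ equals $\kappa_i^n/(\kappa_i^n+m_i^n)+O(1/n)$.
Since $z^n=(v^n)^2$ on $C_i(t)$, we obtain
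\[
	\bigl|z^n(x_i,t)-\sigma'(m_i^n/\kappa_i^n)\bigr|\le Cn^{-1/2}\|z_x^n\|+C/n .
\]
Let $\tilde\jmath$ denote the jump of $\tilde u$.
We have $\limsup_nm_i^n(t)\le\tilde\jmath(x_i,t)$, and $m_i^n(t)\to\tilde\jmath(x_i,t)$ if $x_i$ is isolated in $S(t)$.
Hence, for a.e.\ $t$, $\tilde z=\sigma'(\tilde\jmath/k)$ at the isolated points of $S(t)$, and $\tilde z\ge\sigma'(\tilde\jmath)$ on $\{x_i\}\cap S(t)$.
As in Step 2 of the proof of Theorem \ref{NEC}, it follows that $\tilde z=1=z$ at the accumulation points of $S(t)$.
Since $\sigma'$ is decreasing,
\[
	\frac12\frac{\mathrm d}{\mathrm dt}\|\tilde u-u\|^2=-\int_{S(t)}(\tilde z-z)\id(D\tilde u-Du)\ge0 .
\]
As $\tilde u(T)=u(T)$, we conclude that $\tilde u=u$.
Hence the whole sequence $u^n$ converges to $u$.

In case (ii) every sufficiently small $\eps$ is allowed for a given $n$, so it suffices to let $n=n(\eps)\to\infty$ slowly.
In case (i), Theorem \ref{NEC} gives $u^\eps[u^n(0)]\to u^n$ for each $n$, and we conclude by a diagonal argument.
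\end{proof}

\subsection{Nucleation of grain boundaries}

Let $u_0\in\M$ be continuous.
If $u_0^\eps\to u_0$ in $\M$, the convergence is uniform.
So \eqref{EQV} gives $E^\eps(u_0^\eps,V_\eps[u_0^\eps])\to p=TV_{\mathrm{KWC}}(u_0)$.
In other words, all approximating data are well prepared.

\begin{corollary}\label{NUC}
Assume \eqref{TAU}, and let $u_0\in\M$ be continuous.
The stationary curve $u_0$ is a singular limit.
For $Du_0$-a.e.\ $x_0$, every $t_0\in[0,T)$ and every $k_0\in\mathbf N$, there is a singular limit which equals $u_0$ up to time $t_0$ and afterwards has a jump of multiplicity $k_0$ at $x_0$.
If $k_0>1$, it violates the energy identity $\frac{\mathrm d}{\mathrm dt}TV_{\mathrm{KWC}}(u)=-\|u_t\|^2$.
\end{corollary}

\begin{proof}
The stationary curve is a flow with $z=1$ and $k=\infty$.
Let $X(q)=\inf\{x\mid u_0(x)\ge q\}$.
Let $X$ be differentiable at $q_0$, and put $x_0=X(q_0)$; this covers $Du_0$-a.e.\ point.
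For $A>0$ define $h_-(A)<q_0<h_+(A)$ by
\[
	\int_{q_0}^{h_\pm}(X(q)-x_0)\id q=A .
\]
Then $j=h_+-h_-\ge c\sqrt A$ for small $A$, with $c$ depending on $q_0$.
Hence $A'=1-\sigma'(j/k_0)$ has a solution which is zero up to $t_0$ and positive afterwards.
We set
\[
	u(x,t)=\min\bigl\{\max(u_0(x),h_+),\,h_-+p\bigr\}\quad\text{for}\quad x_0<x<x_0+1 .
\]
If $j$ reaches $p$, we keep $u$ constant in time from then on.
Let $z$ equal $\sigma'(j/k_0)$ at $x_0$, equal $1$ on the rest of $S(t)$, and be affine on the gaps.
Since $h_\pm'=A'/(X(h_\pm)-x_0)$, we have $u_t=z_x$ and $\|u_t\|^2=A'j'$.
So $u$ is a flow with multiplicity $k_0$ at $x_0$ and $\infty$ elsewhere, and Theorem \ref{SUF} applies.
Finally, $\frac{\mathrm d}{\mathrm dt}TV_{\mathrm{KWC}}(u)=-(1-\sigma'(j))j'$, which differs from $-A'j'$ if $k_0>1$ and $j'>0$.
\end{proof}

\begin{corollary}\label{GEN}
Assume \eqref{TAU}.
Let $\M_0$ be the set of continuous elements of $\M$, with the uniform metric.
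For $u_0$ in a residual subset of $\M_0$, every flow with integral multiplicity starting from $u_0$ is a cluster point of $u^\eps[u_0]$ as $\eps\to0$.
If $\tau=0$, the cluster points are exactly the flows with multiplicity starting from $u_0$.
\end{corollary}

\begin{proof}
Let $O$ run through a countable base of $C([0,T];L^2)$, and let $\nu\in\mathbf N$.
The set
\[
	G_{O,\nu}=\{u_0\in\M_0\mid u^\eps[u_0]\in O\text{ for some }\eps<1/\nu\}
\]
is open by Proposition \ref{WP} (iii).
Its boundary is therefore nowhere dense.
Let $u_0$ lie on none of these boundaries, and let $u\in O$ be a flow as in Theorem \ref{SUF} with $u(0)=u_0$.
The data $u_0^\eps$ converge to $u_0$ uniformly.
By Proposition \ref{WP} (iii) we may replace them by mollifications.
Thus $u_0\in\overline{G_{O,\nu}}$, and so $u_0\in G_{O,\nu}$ for all $\nu$.
Hence $u$ is a cluster point.
The last assertion also uses Theorem \ref{NEC}.
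\end{proof}

\section{Non-convergence for smooth initial data}\label{S5}

Throughout this section $\tau=0$.
For an integer $r\ge1$, let $\M_r$ be the set of $u\in\M\cap C^r$ with $u_x>0$, endowed with the $C^r$ metric.

\begin{theorem}\label{SMO}
For $u_0$ in a residual subset of $\M_r$, the family $u^\eps[u_0]$ has the following two cluster points in $C([0,T];L^2)$ as $\eps\to0$: the stationary curve $u_0$, and a flow with $j(0,T)>0$.
In particular, it does not converge.
\end{theorem}

We shall construct a staircase with steps of order $\eps$ in which one jump grows at a rate independent of $\eps$.
We shall also show that this staircase is reached, up to a negligible error, from a datum which is $C^r$-close to a given one.

\subsection{Backward smoothing}

Let $\mu=Du$ and $\psi=-\log V_\eps[u]$.
The equation for $V_\eps[u]$ becomes
\begin{equation}\label{PSI}
	(1-\eps^2\partial_x^2)\psi=2\eps(\mu-R),\qquad
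	R=R(\mu)=\frac{\eps^2\psi_x^2+e^\psi-1-\psi}{2\eps}\ge0 .
\end{equation}
We call $u_s=2\psi_x$ the \emph{backward equation}.
Its right-hand side is Lipschitz from $\M$ to $L^2$.
By \eqref{PSI}, $2\psi_{xx}\ge-4\mu/\eps$, so it has a global solution in $\M$.
The mean of $u$ is conserved, and smooth data give smooth solutions.
After reversing time we obtain a solution of \eqref{EV}--\eqref{EU} with $z=v^2$.
In terms of $J=(1-\eps^2\partial_x^2)^{-1/2}$ and $\Lambda=-4\eps\partial_x^2J^2$, the backward equation is
\begin{equation}\label{BWD}
	\partial_s\mu=-\Lambda(\mu-R(\mu)).
\end{equation}
The symbol of $\Lambda$ is $\lambda(q)=4\eps q^2/(1+\eps^2q^2)\le4/\eps$, where $q\in2\pi\mathbf Z$.

Put $\beta=\eps^{3/10}$.
Let $\mathcal C$ be the convex set of non-negative measures of mass $p$ which give mass at most $\beta$ to each open interval of length $\eps$.
By \eqref{EQV}, $\Psi=(\psi,\eps\psi_x)$ satisfies $|\Psi|\le C\beta$ on $\mathcal C$.
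The function $2\eps R$ is a smooth function of $\Psi$ which vanishes to second order at zero.
For $m\ge1$, the Gagliardo--Nirenberg inequality therefore gives the usual Moser estimate $2\eps\|\partial_x^mR\|\le C_m\beta\|\partial_x^m\Psi\|$.
On the other hand, \eqref{PSI} gives $\|\partial_x^m\Psi\|=2\eps\|\partial_x^mJ(\mu-R)\|$.
We argue in the same way for differences.
For small $\eps$ and $\mu,\tilde\mu\in\mathcal C$ we obtain
\begin{equation}\label{RR}
	\|R(\mu)-R(\tilde\mu)\|\le C\beta\|J(\mu-\tilde\mu)\|,\qquad
	\|\partial_x^mR(\mu)\|\le C_m\beta\|\partial_x^mJ\mu\|,
\end{equation}
where $\mu$ is smooth in the second inequality.

\begin{lemma}\label{SMT}
Fix $\Gamma>0$ and $m\ge1$.
Consider backward solutions whose initial measures give mass at most $\Gamma\eps$ to each interval of length $\eps$.
For small $\eps$ and $0\le s\le T$ the following hold.
\begin{enumerate}
\item[(i)] $\|u(s)-u(0)\|\le C\sqrt{\Gamma\eps}$ and $\mu(s)\in\mathcal C$.
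\item[(ii)] $\|J(\mu(s)-\tilde\mu(s))\|\le e^{C\beta^2s/\eps}\|J(\mu(0)-\tilde\mu(0))\|$.
\item[(iii)] For smooth data, $\|\partial_x^m\mu(s)\|$ is non-increasing, and
\[
	\|\partial_x^m\mu(s)\|^2\le e^{-2s/\eps}\|\partial_x^m\mu(0)\|^2+C\eps^{-2m-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{EQV} the energy is at least $p-C\Gamma\eps$ at $s=0$, and it never exceeds $p$.
The energy identity gives the first part of (i).
Since $u(s)$ is monotone, we can bound the mass of an interval of length $\eps$ by the averages of $u(s)$ over the two adjacent intervals of length $\eps^{1/3}$.
This gives the bound $C(1+\Gamma)\eps^{1/3}\le\beta$.

By \eqref{BWD}, the derivative of $\|J(\mu-\tilde\mu)\|^2$ is at most $\frac12\|\Lambda^{1/2}(R(\mu)-R(\tilde\mu))\|^2$.
So (ii) follows from \eqref{RR}.

Again by \eqref{RR},
\[
	\|\Lambda^{1/2}\partial_x^mR\|\le2\sqrt\eps\|\partial_x^{m+1}R\|\le C_{m+1}\beta\|\Lambda^{1/2}\partial_x^m\mu\| .
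\]
Hence $\partial_s\|\partial_x^m\mu\|^2\le-\|\Lambda^{1/2}\partial_x^m\mu\|^2$.
We have $\lambda(q)\ge2/\eps$ for $|q|\ge1/\eps$, and the Fourier coefficients of $\mu$ are bounded by $p$.
This proves (iii).
\end{proof}

From now on, $u_*\in\M_r$ is a fixed $C^\infty$ function with $c_0<Du_*<C_0$, where $c_0>0$.
Let $b(s)$ be the backward solution with $b(0)=u_*$.
By (i), (iii) and interpolation,
\begin{equation}\label{BG}
	b(s)\to u_*\quad\text{in }C^r\text{ as }\eps\to0,\text{ uniformly for }0\le s\le T .
\end{equation}

\subsection{Staircases reached from smooth data}

Let $n\ge2$ be an integer, to be fixed independently of $\eps$.
Put $h=1/\lfloor1/(n^2\eps)\rfloor$, so that $n^2\eps\le h\le2n^2\eps$ for small $\eps$.
We define the blocks
\[
	B_0=\{0\},\qquad B_i=\{ih+l\eps\mid l=0,\ldots,n-1\}\quad(1\le i<1/h).
\]
Let $\Xi$ be the set of families $\xi=(\xi_i)$, where $\xi_i$ is a probability measure on $B_i$.
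For a function $f$ on $\T$ we set
\[
	\mu_{f,\xi}=\sum_ihf(ih)\,\xi_i .
\]

\begin{lemma}\label{LP}
Fix $n$, $M>0$ and $s_0\in(0,T]$.
For small $\eps$ there are trigonometric polynomials $f=f_\xi$, continuous in $\xi\in\Xi$, with the following properties.
We have $\|f_\xi-Du_*\|_\infty\to0$ uniformly in $\xi$.
The measure $\mu_{f,\xi}$ has mass $p$, and the solution of \eqref{BWD} starting from it satisfies
\[
	\|J(\mu(s_0)-Db(s_0))\|\le C'\eps^{M-1}.
\]
Here and in the proof, $C'$ is independent of $\eps$ and $\xi$.
\end{lemma}

\begin{proof}
Put $\omega=M\log(1/\eps)/s_0$.
Let $P$ be the projection onto the Fourier modes with $\lambda(q)\le\omega$.
These modes satisfy $|q|\le K:=(\omega/\eps)^{1/2}$.
For $f,g$ in the range of $P$ we have $\sum_ihf(ih)g(ih)=\int fg\id x$, since $hK\to0$.
Therefore
\[
	\Bigl|\int g\id\mu_{f,\xi}-\int fg\id x\Bigr|\le h\|f\|\,\|g_x\|\le hK\|f\|\,\|g\| .
\]
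So the map $L_\xi f=P\mu_{f,\xi}$ on the range of $P$ is within $hK$ of the identity.
Since $J^2$ has the kernel $K_\eps/2\eps$, we also have $\|J\mu_{f,\xi}\|^2\le C(h/\eps)\|f\|^2\le C'\|f\|^2$.

Let $\Pi$ be the nearest point projection of $L^2$ onto the closed convex set $J\mathcal C$.
By \eqref{RR}, $\mathcal R(Z)=JR(J^{-1}\Pi Z)$ is Lipschitz on $L^2$ with constant $C\beta$.
We look for $f$ and $Y$, where $Y$ represents $e^{\omega s}J(\mu-Db)$, such that
\begin{gather*}
	Y_s+(\Lambda-\omega)Y=\Lambda g,\qquad Y(0)=J(\mu_{f,\xi}-Du_*),\qquad PY(s_0)=0,\\
	g=e^{\omega s}\bigl(\mathcal R(JDb+e^{-\omega s}Y)-\mathcal R(JDb)\bigr).
\end{gather*}
In the space $H=L^2(0,s_0;L^2)$, the map $Y\mapsto g$ is Lipschitz with constant $C\beta$ and sends $0$ to $0$.

Given $g\in H$, we solve the first line as follows.
We solve for $PY$ backward from $s_0$, which gives $\|PY(0)\|\le C'\omega\|g\|_H$.
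Next we put
\[
	f=L_\xi^{-1}\bigl(PDu_*+J^{-1}PY(0)\bigr).
\]
This determines $(1-P)Y(0)$, and we solve for $(1-P)Y$ forward.
On each mode, $g$ is convolved in time with a kernel whose $L^1$ norm is at most
\[
	\lambda\min(s_0,1/|\lambda-\omega|)\le2+2\omega s_0 .
\]
Thus $g\mapsto Y$ is affine with Lipschitz constant $C'\omega$ in $H$, and $\|Y\|_H\le C'$ for $g=0$.
Since $\beta\omega\to0$, the composition of the two maps is a contraction.
Its fixed point is continuous in $\xi$ and satisfies $\|Y\|_H\le C'$ and $\|g\|_H\le C'\beta$.
By the Cauchy--Schwarz inequality for Fourier coefficients,
\[
	\|f-PDu_*\|_\infty\le CK^{1/2}\|f-PDu_*\|\le C'K^{1/2}(hK+\omega\beta)\to0 .
\]
In particular $c_0\le f\le C_0$ for small $\eps$.
The zero mode of $Y$ vanishes, so $\mu_{f,\xi}$ has mass $p$.

By Lemma \ref{SMT} (i), the solution $\mu(s)$ starting from $\mu_{f,\xi}$ stays in $\mathcal C$, and so does $Db(s)$.
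Hence $e^{\omega s}J(\mu-Db)$ solves the same Lipschitz initial value problem as $Y$, and the two coincide.
Finally, $\|Y(s_0)\|\le\|Y(0)\|+C'\|g\|_H/\eps\le C'/\eps$ and $e^{-\omega s_0}=\eps^M$.
\end{proof}

\subsection{Growth of one jump}

Let $u^\xi\in\M$ be the primitive of $\mu_{f_\xi,\xi}$ which has the same mean as $u_*$.

\begin{lemma}\label{GRO}
There are $n$, $\bar t>0$ and $c>0$, depending only on $p$, $T$, $c_0$ and $C_0$, with the following property.
Let $0<t_1\le\bar t$, and let $f_\xi$ be as in Lemma \ref{LP}.
For small $\eps$ there is $\xi\in\Xi$ such that $u^\eps[u^\xi]$ satisfies $j(0,t_1)\ge ct_1$.
\end{lemma}

\begin{proof}
\textit{Step 1.}
We choose $\xi$ so that the jumps of each block vanish simultaneously.
By Lemma \ref{BAC} and uniqueness, $u^\eps[u^\xi]$ solves \eqref{ODE}, where a site is removed when its jump vanishes.
Let $d_y(\xi)$ be the minimum of $t_1$ and the time of removal of the site $y$.
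By Proposition \ref{WP} (iii), the jumps depend continuously on $\xi$, uniformly in time.
By the strict inequality in Lemma \ref{BAC} and compactness, a small positive jump decreases at a rate which is bounded from below for fixed $\eps$.
Hence $d_y$ is continuous on $\Xi$.

Put $D_i=\max_{y\in B_i}d_y$ and $\Sigma_i=\sum_{y\in B_i}(D_i-d_y)$.
By Brouwer's theorem, the map
\[
	\xi_i(\{y\})\longmapsto\frac{\xi_i(\{y\})+D_i-d_y}{1+\Sigma_i}
\]
has a fixed point in $\Xi$.
At this point $\xi_i(\{y\})\Sigma_i=D_i-d_y$.
Suppose that $\Sigma_i>0$, and take $y$ with $d_y=D_i$.
Then $\xi_i(\{y\})=0$, so $D_i=d_y=0$ and $\Sigma_i=0$, a contradiction.
Thus $d_y$ is constant on each block.

\smallskip\noindent\textit{Step 2.}
In the rest of the proof the constants depend on $c_0$ and $C_0$, but not on $n$ or $\eps$.
Put $\zeta=1-z$ and $D(t)=h+\sup_{s\le t}\|u(s)-u(0)\|_\infty\le C$.
For $x<x'$ we have $\mu_t([x,x'])\le C(x'-x+D)$.
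By \eqref{EQV} it follows that
\[
	0\le1-v\le CD,\qquad0\le\zeta\le CD,\qquad\int_x^{x'}|v_x|\id x\le C(x'-x+D).
\]
The function $z$ is monotone on each gap and equals $v^2$ at its ends.
So the last bound also holds for $\zeta$.
Since $u_t=-\zeta_x/v^2$, we get
\begin{equation}\label{POT}
	\frac{\mathrm d}{\mathrm dt}\int_x^{x'}u\id x=\zeta(x,t)-\zeta(x',t)+O\bigl(D(x'-x+D)\bigr).
\end{equation}
For $s\le t$, the integral of $u(s)-u(0)$ over an interval of length $\rho\le1$ is thus at most $C_1tD(t)$ in absolute value.
By monotonicity, $D\le C_1tD/\rho+C(\rho+h)$.
Taking $\rho=2C_1t$, we obtain for small $t$
\[
	D(t)\le C\ell,\qquad\ell:=t+h .
\]

The points of a block are $\eps$ apart, so \eqref{EQV} gives $\sum_{y\in B_i}(1-v(y))\le C\ell$.
Hence the average of $\zeta$ over a block $B_i\subset S(t)$ with $i\ge1$ is at most $C\ell/n$.
On the other hand, $\zeta(0,t)\ge cj(t)$, where $j(t)=j(0,t)$.
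We put $A(t)=\int_0^t\zeta(0,s)\id s$, so that $A'\ge cj$.

\smallskip\noindent\textit{Step 3.}
We add a constant to $u$ so that $u(0+,0)+u(0-,0)=0$.
Then $|u(x,0)|\ge c|x|$.
Let $y>0$ be the first point of $S(t)$ to the right of $0$.
Since $j(t)\le C\ell<p$, it lies in a block $B_i$ with $i\ge1$.
By Step 1, $B_i\subset S(s)$ for all $s<t$.
We integrate \eqref{POT} in time with $x=0$ and average over $x'\in B_i$.
Replacing $x'$ by $y$ on the left costs at most $n\eps D\le C\ell^2/n$.
As $u(t)$ is constant on $(0,y)$, we obtain
\[
	y\,u(0+,t)\ge cy^2+A(t)-C\eta\ell^2-C\eta\ell y,\qquad\eta:=\frac1n+\bar t .
\]
The same argument applies to the left of $0$, where the distance to the nearest block is at least $h/2$.
Therefore
\begin{equation}\label{JJ}
	j(t)\ge\inf_{y\ge h/2}\Bigl(cy+\frac{A(t)-C\eta\ell^2}y\Bigr)-C\eta\ell .
\end{equation}
If $\eta$ is small, this gives $j\ge ch$ for $t\le h$.
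Hence $A(h)>a(2h)^2$ for every sufficiently small constant $a>0$.
As long as $A\ge a\ell^2$, and if $\eta$ is small compared with $a$, \eqref{JJ} gives $j\ge c\sqrt a\,\ell$.
Then $A'\ge c\sqrt a\,\ell>2a\ell=(a\ell^2)'$, provided that $a$ is small.
We fix such an $a$, and then $n$ and $\bar t$.
It follows that $A\ge a\ell^2$ and $j\ge c\sqrt a\,\ell$ on $[h,t_1]$.
\end{proof}

\subsection{Proof of Theorem \ref{SMO}}

\begin{proof}
Put $m=r+1$ and $M=m^2+m+2$.
Fix $t_1\le\min(\bar t,T/2)$ so small that $Ct_1\le T/(8m+8)$, where $C$ is the constant in Proposition \ref{WP} (iii).
Put $s_0=T-t_1$, and take $n$ and $\xi$ from Lemma \ref{GRO}.

Let $\tilde u(s)$ be the backward solution which starts from the mollification of $u^\xi$ at scale
\[
	\delta=e^{-s_0/((m+1)\eps)} .
\]
Then $\|\tilde u(0)-u^\xi\|\le C\sqrt\delta$ and $\|\partial_x^mD\tilde u(0)\|^2\le C_m\delta^{-2m-1}\le C_me^{2s_0/\eps}$.
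The function $w=\tilde u(s_0)-b(s_0)$ has mean zero, so $\|w\|\le C\|JDw\|$.
By Lemma \ref{LP} and Lemma \ref{SMT} (ii), (iii),
\[
	\|w\|\le C'\eps^{M-1}+C\eps^{-1}e^{C\beta^2s_0/\eps}\sqrt\delta\le2C'\eps^{M-1},\qquad
	\|w\|_{H^{m+1}}\le C'\eps^{-m-1}.
\]
By interpolation, $w\to0$ in $H^m$, which is embedded in $C^r$.
Together with \eqref{BG}, this shows that $u_0^\eps:=\tilde u(s_0)$ converges to $u_*$ in $C^r$.

The solution $u^\eps[u_0^\eps]$ equals $\tilde u(0)$ at time $s_0$.
By Proposition \ref{WP} (iii) and the choice of $t_1$,
\[
	\bigl\|u^\eps[u_0^\eps](T)-u^\eps[u^\xi](t_1)\bigr\|\le Ce^{Ct_1/\eps}\sqrt\delta\to0 .
\]
By Lemma \ref{GRO}, $Du^\eps[u_0^\eps](T)$ gives mass greater than $c_*:=ct_1/2$ to any fixed neighborhood of $0$ when $\eps$ is small.
The constant $c_*$ depends on $u_*$ only through $c_0$ and $C_0$.

Let $U=\{u_0\in\M_r\mid c_0<Du_0<C_0\}$.
For $\nu\in\mathbf N$, let $G_\nu$ be the set of $u_0\in U$ such that
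\[
	\sup_{0\le t\le T}\|u^\eps[u_0](t)-u_0\|<1/\nu\quad\text{for some }\eps<1/\nu .
\]
Let $H_\nu$ be the set of $u_0\in U$ such that
\[
	Du^\eps[u_0](T)\bigl((-1/\nu,1/\nu)\bigr)>c_*\quad\text{for some }\eps<1/\nu .
\]
Both sets are open by Proposition \ref{WP} (iii).
The closure of $H_\nu$ contains every smooth $u_*\in U$, as we have just seen.
The same is true for $G_\nu$, by \eqref{BG} and because $u^\eps[b(T)](t)=b(T-t)$.
Hence $\bigcap_\nu(G_\nu\cap H_\nu)$ is residual in $U$.

For $u_0$ in this set, $u^\eps[u_0]$ converges to $u_0$ along one sequence $\eps\to0$.
By Theorem \ref{NEC}, it converges along another sequence to a flow with $j(0,T)\ge c_*$.
Since $\M_r$ is a countable union of open sets of the form $U$, the theorem follows.
\end{proof}

\end{document}
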